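\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Abb}{\mathbb A}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{The range and the poles of the Segre zeta function}
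\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which rational functions are Segre zeta functions of
homogeneous ideals, up to finitely many exceptions in each dilation class.
Beyond elementary requirements, the only constraint is a log-concavity
condition on the Borel transform. We also solve this problem, up to
dilation, for each fixed number of variables. Finally, we extend the
numerical form of Aluffi's formula for linear joins to all homogeneous
ideals, and obtain the poles of the zeta function with their exact orders.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of any characteristic, and let
$I\subseteq k[x_0,\dots,x_n]$, $n\ge1$, be an ideal. Unless stated
otherwise, ideals are homogeneous, nonzero and proper. For every $N\ge n$
the ideal $I$ defines a subscheme $\iota_N:Z_N\hookrightarrow\Pbb^N$,
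a linear join over $Z_n$. The \emph{Segre zeta function} of $I$ is the series
$\zeta_I(t)\in\Zbb[[t]]$ such that
\[
\iota_{N*}s(Z_N,\Pbb^N)=\zeta_I(H)\cap[\Pbb^N]\qquad\text{for all }N\ge n,
\]
where $H$ is the hyperplane class.

For ideals generated in one degree $d$, Aluffi computed the tensored Segre
classes of these joins and deduced that $\zeta_I$ is rational, with a single
pole at $-1/d$, of order at most $n+1$
\cite[Theorems~1.7 and~4.3]{tensored}. He asked for a description of the
poles and of the numerator for arbitrary ideals \cite[Remark~4.6]{tensored}.
He then proved rationality in general \cite{zeta}, and log-concavity
properties of the numerator of $1-\zeta_I$ were found in \cite{lor,CR}.
These results give necessary conditions, expressed in terms of a set of
generators. The purpose of this note is to give necessary and sufficient
conditions that involve the function alone.

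\begin{defin}
A \emph{candidate} is a function $\zeta\in\Qbb(t)$ whose poles are negative
rational numbers, and such that $\zeta(0)=0$, $\zeta'(0)\ge0$,
$\zeta(\infty)=1$. Its \emph{dilates} are the functions $\zeta(\lambda t)$,
$\lambda\in\Qbb_{>0}$.
\end{defin}

Every Segre zeta function is a candidate, by \cite{zeta}. A candidate
$\zeta(t)=\sum_{i\ge1}\sigma_it^i$ has a unique finite expansion
\begin{equation}\label{eq:pf}
1-\zeta(t)=\sum_{d>0}\sum_{j\ge0}c_{d,j}\frac{t^j}{(1+dt)^{j+1}},
\qquad c_{d,j}\in\Qbb.
\end{equation}
We denote by $a$ the least $d$ that occurs in it. The Borel transform of
$1-\zeta$ is
\[
G(x)=1-\sum_{i\ge1}\sigma_i\frac{x^i}{i!}
=\sum_{d,j}c_{d,j}\frac{x^j}{j!}e^{-dx}.
\]
Infinitely many dilates of $\zeta$ lie in $\Zbb[[t]]$, since this is the case
for every sufficiently divisible integer $\lambda$. Our main result is the
following.

\begin{theorem}\label{thm:main}
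For a candidate $\zeta$, the following are equivalent.
\begin{itemize}
\item[(i)] Some dilate of $\zeta$ is a Segre zeta function.
\item[(ii)] Either $G(x)=e^{-ax}$, or $G(x)>0$ and $(\log G)''(x)<0$ for all
$x>0$.
\item[(iii)] All but finitely many of the dilates of $\zeta$ lying in
$\Zbb[[t]]$ are Segre zeta functions.
\end{itemize}
\end{theorem}

The theorem becomes false if no exceptions are allowed in (iii).

\begin{example}\label{ex:exc}
Let
\[
\zeta(t)=\frac{3t^2+8t^3}{(1+t)(1+2t)(1+4t)}\in\Zbb[[t]].
\]
The ideal $(x_0x_1,x_0^4,x_1^8)$ has multiplicity $12$, so its zeta function
is $\zeta(2t)$ (see \S\ref{sec:fun}). An ideal with zeta function $\zeta(t)$
would have codimension~$2$, and would have minimal generators of degrees $1$
and $2$. These form a regular sequence, and B\'ezout's theorem would give
$\sigma_2\le2$. Hence there is no such ideal.
\qede\end{example}

We do not determine the finite exceptional set in general.

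Next we describe the poles. Consider the density function
\[
v_I(s)=\lim_{m\to\infty}\frac{n!}{m^n}\dim_k(I^m)_{\lfloor ms\rfloor}.
\]
By a theorem of Das, Roy and Trivedi \cite[Theorem~1.1]{DRT}, this limit
exists and is piecewise polynomial of degree $\le n$, with breaks only at
degrees of generators. It is continuous except possibly at the initial degree
of $I$, where we redefine it so as to be continuous on the right. We record
the break at $d$ in the class
\[
\Gamma_d=\sum_{j=0}^n\frac{j!}{n!}
\left(v_I^{(n-j)}(d^+)-v_I^{(n-j)}(d^-)\right)[\Pbb^{n-j}].
\]
With notation as in \cite{tensored}, the join with $\Pbb^{N-n-1}$ sends
$[\Pbb^{n-j}]$ to $[\Pbb^{N-j}]$, and the operation
$\otimes_{\Pbb^N\times\Abb^1}\cO(d)$ divides the latter class by
$(1+dH)^{j+1}$.

\begin{theorem}\label{thm:join}
For every ideal $I\subseteq k[x_0,\dots,x_n]$ and every $N\ge n$,
\begin{equation}\label{eq:join}
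\iota_{N*}s(Z_N,\Pbb^N)=[\Pbb^N]-\sum_d
\left(\Gamma_d\vee\Pbb^{N-n-1}\right)\otimes_{\Pbb^N\times\Abb^1}\cO(d).
\end{equation}
Thus $-1/d$ is a pole of $\zeta_I$ if and only if some derivative
$v_I^{(i)}$, $i\ge0$, jumps at $d$, and its order is $n+1-i$ for the least
such $i$. The initial degree $a$ of $I$ always gives a pole, of order
$\dim k[I_a]$.
\end{theorem}

If $I$ is generated in one degree $d$, then tensoring \eqref{eq:join} by
$\cO(-d)$ gives the push-forward to $\Pbb^N$ of the formula in
\cite[Theorem~1.7]{tensored}. In that case the order of the pole is the
analytic spread of $I$.

For a candidate whose poles have order $\le n+1$, let
\[
v_n(s)=\sum_{d\le s}\sum_{j}c_{d,j}\binom nj(s-d)^{n-j}.
\]
This function determines $\zeta$, and \eqref{eq:join} states precisely that
$v_n=v_I$ when $\zeta=\zeta_I$. It takes the place of $G$ when the number of
variables is fixed.

\begin{theorem}\label{thm:fixed}
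For a candidate $\zeta$ and $n\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] Some dilate of $\zeta$ is the zeta function of an ideal of
$k[x_0,\dots,x_n]$.
\item[(ii)] The poles of $\zeta$ have order $\le n+1$. On $(a,\infty)$, the
function $v_n$ is positive, $\rho=v_n^{1/n}$ is concave, and all isolated
zeros of $\rho''$ are rational.
\item[(iii)] For every sufficiently divisible integer $\lambda>0$,
$\zeta(\lambda t)$ is the zeta function of a monomial ideal of
$k[x_0,\dots,x_n]$.
\end{itemize}
\end{theorem}

Here $\rho''$ is taken away from the numbers $d$ occurring in \eqref{eq:pf}.
The rationality condition in (ii) and the divisibility condition in (iii)
are both needed (Examples~\ref{ex:irr} and~\ref{ex:div}).

The main difficulty in Theorems~\ref{thm:main} and~\ref{thm:fixed} is that
$\zeta$ does not tell us in which degrees to look for generators.

\begin{example}
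The ideal $I=(x_0x_1,\,x_0x_2,\,x_1x_2(x_1+x_2))$ defines four reduced points
in $\Pbb^2$, and therefore
\[
\zeta_I(t)=\frac{4t^2+12t^3}{(1+2t)^2(1+3t)}=\frac{4t^2}{(1+2t)^2}.
\]
The cubic gives no pole, although it is not integral over the two quadrics.
\qede\end{example}

In fact, arbitrarily many such invisible generators may be unavoidable.

\begin{corol}\label{cor:many}
For every $n$ there is a Segre zeta function with exactly four poles, all
simple, such that every ideal with this zeta function has more than $n$
generators and involves more than $n$ variables.
\end{corol}

Some preliminaries are collected in \S\ref{sec:bp}. We prove
Theorem~\ref{thm:main} in \S\ref{sec:borel}, Theorem~\ref{thm:join} in
\S\ref{sec:join}, and Theorem~\ref{thm:fixed} and Corollary~\ref{cor:many} in
\S\ref{sec:fixed}.

The closest earlier realization theorem is due to Huh
\cite[Theorem~21]{Huh}. It describes the multidegrees of correspondences up
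to a multiple, and its proof essentially covers ideals generated in one
degree, up to dilation. It uses pairs of simplices that go back to Shephard
\cite{She}; in \S\ref{sec:fixed} we glue a chain of such pairs. Over
$\mathbb C$, formula \eqref{eq:join} may be viewed as an inversion of Aluffi's
expression for $1-\zeta_I$ as an integral over a Newton--Okounkov body
\cite[Theorem~1.2]{NO}. The concavity of $v_I^{1/n}$ is an instance of the
Brunn--Minkowski inequality, cf.~\cite{DT}; what is new in
Theorem~\ref{thm:fixed} is the arithmetic condition and the converse.
The device of adding auxiliary poles to make positivity visible, used in
\S\ref{sec:aux}, is familiar from O'Cinneide's work on phase-type
distributions \cite{OC}. Here it has to preserve log-concavity as well.

\section{Basic properties}\label{sec:bp}

\subsection{A linear functional}\label{sec:fun}
Given a candidate, and a function $f(z)$ that is smooth near the numbers $d$
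in \eqref{eq:pf}, let
\begin{equation}\label{eq:fun}
\av f=\sum_{d,j}c_{d,j}\frac{(-1)^j}{j!}f^{(j)}(d).
\end{equation}
Then $1-\zeta(t)=\av{(1+zt)^{-1}}$ and $G(x)=\av{e^{-xz}}$. In particular,
$\av1=1$ and $\av{z^i}=(-1)^{i-1}\sigma_i$ for $i\ge1$.

For $\zeta=\zeta_I$ we write $\av f_I$. If $Z_N$ pulls back to a Cartier
divisor $E$ on a variety that is proper and birational over $\Pbb^N$, then
\begin{equation}\label{eq:int}
\av{z^i}_I=E^i\cdot H^{N-i}\qquad(0\le i\le N)
\end{equation}
by birational invariance \cite[Proposition~4.2]{Ful}. For the unit ideal we
set $\av f_{(1)}=f(0)$, in agreement with \eqref{eq:int}.

We say that a candidate has \emph{type} $(d_0,\dots,d_r)$ if its denominator
divides $\prod_i(1+d_it)$. In this case we let
\[
W_j(z)=\prod_{i<j}(d_i-z),\qquad \nu_j=\av{W_j}\qquad(0\le j\le r+1).
\]
The functional vanishes on the multiples of $W_{r+1}$. Hence $\nu_{r+1}=0$,
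and a candidate of given type is determined by $\nu_1,\dots,\nu_r$, or
equivalently by $\sigma_1,\dots,\sigma_r$. We will use Aluffi's theorem in
the following form \cite[Theorem~5.8, Corollary~5.13]{zeta}: \emph{if $I$, or
a reduction of $I$, is generated by forms of degrees $d_0,\dots,d_r$, then
$\zeta_I$ is a candidate of type $(d_0,\dots,d_r)$.}

Passing from $\zeta(t)$ to $\zeta(\lambda t)$ replaces $d_j$, $\nu_j$, $G(x)$,
$v_n(s)$ by $\lambda d_j$, $\lambda^j\nu_j$, $G(\lambda x)$,
$\lambda^nv_n(s/\lambda)$. So the conditions (ii) in
Theorems~\ref{thm:main} and~\ref{thm:fixed} are invariant under dilation.

\subsection{Log-concave sequences}
A sequence $(b_j)_{j\ge0}$ is \emph{log-concave} if it is nonnegative, has no
internal zeros, and satisfies $b_j^2\ge b_{j-1}b_{j+1}$. It follows that
$b_{i+1}b_j\ge b_ib_{j+1}$ for $i<j$. Finite sequences are extended by zeros.

If $A$, $B$ are nef divisors on a projective variety of dimension $n$, then
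$(A^{n-j}\cdot B^j)_j$ is log-concave, and $A\mapsto(A^n)^{1/n}$ is concave on
the nef cone. These are the Khovanskii--Teissier inequalities; see
\cite[\S1.6]{Laz} and the proof of \cite[Theorem~21]{Huh}.

\begin{lemma}\label{lem:lc}
Let $(b_j)$, $(w_j)$ be log-concave, and let
$P_l(y)=\sum_{j\ge0}w_jb_{j+l}y^j$. Then $P_1^2-P_0P_2$ has nonnegative
coefficients.
\end{lemma}

\begin{proof}
Setting $w_{-1}=0$, we have
\begin{align*}
y(P_1^2-P_0P_2)&=\sum_{i,j\ge0}w_iw_{j-1}(b_{i+1}b_j-b_ib_{j+1})y^{i+j}\\
&=\sum_{0\le i<j}(w_iw_{j-1}-w_{i-1}w_j)(b_{i+1}b_j-b_ib_{j+1})y^{i+j},
\end{align*}
and both factors in each coefficient are nonnegative.
\end{proof}

\section{The Borel transform}\label{sec:borel}

In this section we prove Theorem~\ref{thm:main}. It is clear that (iii)
implies (i).

To see that (i) implies (ii), we may assume $\zeta=\zeta_I$. If $I$ is
generated in degrees $\le D$, then $DH-E$ is nef on the blow-up of $\Pbb^N$
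along $Z_N$, for every $N$. By \eqref{eq:int}, the infinite sequence
$b_j=\av{(D-z)^j}$ is log-concave, with $b_0=1$. Take $w_j=1/j!$ in
Lemma~\ref{lem:lc}. Then $P_0(x)=e^{Dx}G(x)$, $P_1=P_0'$ and $P_2=P_0''$. Thus
$G>0$ on $[0,\infty)$, and
\[
(\log G)''=-(P_1^2-P_0P_2)/P_0^2
\]
is either identically zero or negative on $(0,\infty)$. This is (ii).

It remains to prove that (ii) implies (iii). If $G=e^{-ax}$, then
$\zeta=at/(1+at)$, and its integral dilates are the zeta functions of the
ideals $(x_0^{\lambda a})$. So we assume for the rest of the section that
\begin{equation}\label{eq:hyp}
G>0\quad\text{and}\quad G'^2-GG''>0\qquad\text{on }(0,\infty).
\end{equation}
In particular, the denominator of $\zeta$ has degree at least $2$. We first
choose the degrees of the generators, and then the generators themselves.

\subsection{Auxiliary degrees}\label{sec:aux}
For a function $W(z)$, let
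\[
\Delta(W)=\av{zW}^2-\av W\av{z^2W}
=-\tfrac12\av{\av{(z-z')^2W(z)W(z')}},
\]
where on the right the functional is applied in both variables. For $|h|$
small, let
\[
T_{x,h}(z)=(1-hz)^{x/h}=e^{-x\phi_h(z)},\qquad
\phi_h(z)=\sum_{i\ge1}\frac{h^{i-1}z^i}{i}.
\]
This family is analytic in $(x,h)$, and it interpolates between
$T_{jh,h}=(1-hz)^j$ and $T_{x,0}=e^{-xz}$. We have $\av{T_{x,0}}=G(x)$ and
$\Delta(T_{x,0})=(G'^2-GG'')(x)$. By the \emph{top coefficient} at $d$ we mean
the nonzero $c_{d,j}$ with largest $j$.

\begin{lemma}\label{lem:tail}
Consider any nonzero functional of the form \eqref{eq:fun}. Let
$\alpha=c_{a,\kappa}$ be the top coefficient at its least point $a$, and let
$\alpha'=c_{a',\kappa'}$ be the top coefficient at the next point $a'$, if there
is one. There exist $X,h_0>0$ such that for $x\ge X$ and $0\le h\le h_0$:
\begin{itemize}
\item $\av{T_{x,h}}$ has the sign of $\alpha$;
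\item if $\kappa\ge1$, then $\Delta(T_{x,h})>0$;
\item if $\kappa=0$ and $a'$ exists, then $\Delta(T_{x,h})$ has the sign of
$-\alpha\alpha'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_{d,l}$ be the top coefficient at $d$. The contribution of $d$ to
$\av{(d-z)^iT_{x,h}}$ vanishes for $i>l$. For $i\le l$ it equals
$e^{-x\phi_h(d)}$ times a polynomial in $x$, with coefficients continuous in
$h$ and leading term
\[
c_{d,l}\,(x\phi_h'(d))^{l-i}/(l-i)!\,.
\]
Since $\phi_h'\ge1$, in both $\av{T_{x,h}}$ and $\Delta(T_{x,h})$ it suffices to
find the leading term multiplying the exponential of slowest decay: this term
dominates as $x\to\infty$, uniformly in $h$. The first assertion follows.

If $\kappa\ge1$, the pair $(a,a)$ contributes to $\Delta(T_{x,h})$ the leading
term
\[
\frac{\alpha^2(x\phi_h'(a))^{2\kappa-2}}{\kappa!\,(\kappa-1)!}\,e^{-2x\phi_h(a)}.
\]
If $\kappa=0$, this pair contributes $0$ for all $h$, and the pairs $(a,a')$,
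$(a',a)$ give the leading term
\[
-\alpha\alpha'(a'-a)^2\frac{(x\phi_h'(a'))^{\kappa'}}{\kappa'!}\,
e^{-x(\phi_h(a)+\phi_h(a'))}.\qedhere
\]
\end{proof}

List the numbers $d$ in \eqref{eq:pf} as $a_1\ge\dots\ge a_m=a$, each repeated
according to the order of the pole. Thus $m\ge2$.

\begin{prop}\label{prop:type}
Under \eqref{eq:hyp}, there is a positive integer multiple $D$ of $a$ and a type
\[
(d_0,\dots,d_r)=(D,\dots,D,a_1,\dots,a_m)
\]
such that $\nu_0,\dots,\nu_r$ are positive, and the numbers
$\beta_j=d_j-\nu_{j+1}/\nu_j$ satisfy
\begin{equation}\label{eq:chain}
\sigma_1=\beta_0=\dots=\beta_q<\beta_{q+1}<\dots<\beta_r=d_r
\end{equation}
for some $q$ with $0\le q<r$.
\end{prop}

\begin{proof}
Since $G\ne e^{-\sigma_1x}$, there is a least $q\ge0$ with
$\av{(\sigma_1-z)^{q+2}}\ne0$. Then $\av f=f(\sigma_1)$ for polynomials $f$ of
degree $\le q+1$, so that $\Delta(W)=0$ if $\deg W<q$. Expanding
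$e^{\sigma_1x}G(x)$ shows that $G'^2-GG''$ vanishes to order exactly $q$ at
$x=0$.

The analytic function $\Delta(T_{x,h})$ therefore vanishes along the lines
$x=jh$, $0\le j<q$, and we can write
\[
\Delta(T_{x,h})=\Phi(x,h)\prod_{0\le j<q}(x-jh)
\]
with $\Phi$ analytic. By \eqref{eq:hyp} and the order of vanishing just found,
$\Phi(x,0)>0$ for all $x\ge0$. Also, Lemma~\ref{lem:tail} at $h=0$ and
\eqref{eq:hyp} show that $\alpha>0$, and that $\alpha'<0$ if $\kappa=0$.

For $0\le l<m$ let $U_l=\prod_{i\le l}(a_i-z)$. The functional
$f\mapsto\av{U_lf}$ has the form \eqref{eq:fun}, with list of points
$a_{l+1},\dots,a_m$. Its top coefficients have the same signs as the original
ones. Indeed, a factor $d'-z$ shifts the coefficients at $d'$ down by one
place, and multiplies the top coefficient at each $d<d'$ by $d'-d$. Applying
Lemma~\ref{lem:tail} to these functionals, we find $X$ such that
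\begin{equation}\label{eq:large}
\av{U_lT_{x,h}}>0\quad(l\le m-1),\qquad \Delta(U_lT_{x,h})>0\quad(l\le m-2)
\end{equation}
for all $x\ge X$ and all small $h\ge0$. By compactness, $\av{T_{x,h}}$ and
$\Phi(x,h)$ are also positive for $0\le x\le X$ and $h$ small.

Choose a multiple $D$ of $a$ so large that all of this holds for $h=1/D$, and
repeat it $M\ge\max(XD,q)$ times in the type, so that $r=M+m-1$. Then
\[
W_j=D^jT_{jh,h}\quad(j\le M),\qquad W_{M+l}=D^MU_lT_{Mh,h}.
\]
It follows that $\nu_j>0$ for $j\le r$, that $\Delta(W_j)=0$ for $j<q$, and that
$\Delta(W_j)>0$ for $q\le j<r$. Finally, $W_{j+1}=(d_j-z)W_j$ gives
\[
\beta_j=\frac{\av{zW_j}}{\av{W_j}},\qquad
\beta_{j+1}-\beta_j=\frac{\Delta(W_j)}{\nu_j\nu_{j+1}},
\]
and \eqref{eq:chain} follows.
\end{proof}

\subsection{Two constructions}
In the next two lemmas, $J\subseteq k[x_0,\dots,x_r]$ is a nonzero homogeneous
ideal generated in degrees $\le b$; the unit ideal is allowed. Let $F$ be the
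exceptional divisor of the blow-up of $\Pbb^r$ along $J$. We omit pull-backs
from the notation. Since $bH-F$ is nef and $F$ is effective, we have
$0\le\av{(b-z)^i}_J\le b^i$, and therefore
\begin{equation}\label{eq:bound}
|\av{z^i}_J|\le(2b)^i\qquad(1\le i\le r).
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $0\le e_0\le\dots\le e_r$ and $\gamma_0,\dots,\gamma_r>b$ be integers. There
are nonzero forms $g_j\in J_{\gamma_j}$ such that
$I=(x_0^{e_0}g_0,\dots,x_0^{e_r}g_r)$ satisfies
\[
\Av{\prod_{j<l}(e_j+\gamma_j-z)}_I=\Av{\prod_{j<l}(\gamma_j-z)}_J
\qquad(0\le l\le r).
\]
\end{lemma}

\begin{proof}
We choose $g_r,g_{r-1},\dots,g_0$ general, in this order. Let
$f_j=x_0^{e_j}g_j$ and $L=\dv(x_0)$. Let $X_{r+1}$ be the blow-up of $\Pbb^r$
along $J$, and let $X_j$ be the blow-up of $X_{j+1}$ along $(f_j,\dots,f_r)$.
This ideal defines a Cartier divisor $E_j$ on $X_j$.

Let $j<r$. Since $f_j,\dots,f_r\in x_0^{e_j}J$, on $X_{j+1}$ these forms define
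the divisor $F+e_jL$ together with a residual scheme, namely the intersection
of the effective divisors
\[
\dv(g_j)-F\qquad\text{and}\qquad E_{j+1}-F-e_jL.
\]
The first is a general member of a base point free system, and the second does
not depend on $g_j$. So the residual scheme has codimension $\ge2$, and $E_j$
pushes forward to $F+e_jL$ on $X_{j+1}$.

On $X_j$, the effective divisors $\dv(f_j)-E_j$ and $E_{j+1}-E_j$ are disjoint.
By this and the projection formula, for every homogeneous polynomial $Q$ of
degree $r-1$ we have equalities of intersection numbers
\begin{align*}
((e_j+\gamma_j)H-E_j)\cdot Q(H,F,E_j)
&=((e_j+\gamma_j)H-E_j)\cdot Q(H,F,E_{j+1})\\
&=(\gamma_jH-F)\cdot Q(H,F,E_{j+1}).
\end{align*}
Applying this for $j=0,\dots,l-1$ gives
\[
H^{r-l}\prod_{j<l}((e_j+\gamma_j)H-E_0)=H^{r-l}\prod_{j<l}(\gamma_jH-F),
\]
which is the statement by \eqref{eq:int}.
\end{proof}

The role of $J$ is to absorb rounding errors, by means of the next lemma.

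\begin{lemma}\label{lem:corr}
Let $1\le l\le r$, and let $\epsilon\ge0$ be an integer. There is a nonzero
homogeneous ideal $J'$, possibly the unit ideal, generated in degrees
$\le b+l\lceil\epsilon^{1/l}\rceil$, such that
\[
\av{z^i}_{J'}=\av{z^i}_J\quad(i<l),\qquad
\av{(-z)^l}_{J'}=\av{(-z)^l}_J-\epsilon.
\]
\end{lemma}

\begin{proof}
If $\epsilon=0$, take $J'=J$. Otherwise let $u=\lceil\epsilon^{1/l}\rceil$, and
choose $\epsilon$ points of a $u\times\dots\times u$ grid in
$\Abb^l\subseteq\Pbb^l$. They are cut out scheme-theoretically by forms of
degree $\le lu$. Indeed, we can take the $l$ forms of degree $u$ defining the
grid and, for each omitted point, a form of degree $l(u-1)$ that is nonzero at
that point and vanishes on the rest of the grid.

Substitute general linear forms in $x_0,\dots,x_r$ for the coordinates of
$\Pbb^l$. We obtain an ideal $J''$ defining a generically reduced union of
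$\epsilon$ linear spaces of codimension $l$, none of them contained in $V(J)$.
Let $J'=JJ''$. On a common blow-up, $J'$ defines the sum $F+F''$ of the divisors
defined by $J$ and $J''$. For $1\le i\le l$ the mixed terms in
$H^{r-i}(F+F'')^i$ vanish, as $V(J)\cap V(J'')$ has codimension $>l$. Further,
$H^{r-i}(-F'')^i$ equals $0$ for $i<l$ and $-\epsilon$ for $i=l$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}
Fix a type as in Proposition~\ref{prop:type}, and assume
$\zeta(\lambda t)\in\Zbb[[t]]$. By Fatou's lemma \cite{Fat}, the reduced
denominator of a rational series in $\Zbb[[t]]$, normalized to have constant
term $1$, has integer coefficients. Hence the rational numbers $\lambda a_i$ are
integers. So only finitely many such $\lambda$ lie below a given bound, and it
suffices to treat $\lambda\gg0$. The numbers $\lambda d_j$, $\lambda\sigma_1$
and $\lambda^j\nu_j$ are integers as well.

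For $l=q+1,\dots,r$ we construct integers $\gamma_0,\dots,\gamma_{l-1}$ and an
ideal $J_l\subseteq k[x_0,\dots,x_r]$ generated in degrees $o(\lambda)$, such
that
\begin{equation}\label{eq:ind}
\Av{\prod_{j<i}(\gamma_j-z)}_{J_l}=\lambda^i\nu_i\quad(i\le l),\qquad
\gamma_j=\lambda\frac{\nu_{j+1}}{\nu_j}+o(\lambda)\quad(j<l).
\end{equation}
For $l=q+1$ we can take $J_l=(1)$ and $\gamma_j=\lambda(d_j-\sigma_1)$, by
\eqref{eq:chain}.

Assume that \eqref{eq:ind} holds for some $l<r$. By \eqref{eq:bound}, the integer
$\tau=\av{z\prod_{j<l}(\gamma_j-z)}_{J_l}$ is $o(\lambda^{l+1})$. Let $\gamma_l$
be the least integer for which
\[
\epsilon:=\Av{\prod_{j\le l}(\gamma_j-z)}_{J_l}-\lambda^{l+1}\nu_{l+1}
=\gamma_l\lambda^l\nu_l-\tau-\lambda^{l+1}\nu_{l+1}
\]
is nonnegative. Then $\gamma_l=\lambda\nu_{l+1}/\nu_l+o(\lambda)$ and
$\epsilon<\lambda^l\nu_l$. Lemma~\ref{lem:corr}, applied in codimension $l+1$,
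gives an ideal $J_{l+1}$ satisfying \eqref{eq:ind}. The bound on the degrees of
the generators increases by $O(\lambda^{l/(l+1)})$, so it is still $o(\lambda)$.
This completes the induction.

Now let $e_j=\lambda d_j-\gamma_j$ for $j<r$, and let $e_r=e_{r-1}$,
$\gamma_r=\lambda d_r-e_r$. Then
\begin{gather*}
e_0=\dots=e_q=\lambda\sigma_1\ge0,\qquad
e_j=\lambda\beta_j+o(\lambda)\quad(q<j<r),\\
\gamma_r=\lambda(\beta_r-\beta_{r-1})+o(\lambda).
\end{gather*}
By \eqref{eq:chain} and \eqref{eq:ind}, for $\lambda\gg0$ the $e_j$ are
nondecreasing, and every $\gamma_j$ exceeds the degrees of the generators of
$J_r$. Lemma~\ref{lem:ideal} then gives an ideal $I$ such that $\zeta_I$ has type
$(\lambda d_0,\dots,\lambda d_r)$, with associated numbers $\lambda^j\nu_j$.
These data determine a candidate, so $\zeta_I(t)=\zeta(\lambda t)$.
\qed

\section{Linear joins and poles}\label{sec:join}

Let $I=(f_0,\dots,f_r)\subseteq k[x_0,\dots,x_n]$, where $f_i$ is a nonzero form
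of degree $d_i$, and let $a=\min d_i$. Theorem~\ref{thm:join} will show that this
agrees with our earlier use of $a$. We begin with a geometric description
of $v_I$.

\begin{lemma}\label{lem:path}
There are a normal projective variety $X$, birational over $\Pbb^n$, and nef
$\Rbb$-Cartier divisors $A_s=sH-\sum_Y\varphi_Y(s)Y$ on $X$, $s\ge a$, such that
$v_I(s)=A_s^n$. The functions $\varphi_Y$ are nonnegative, nonincreasing and
convex. They are affine between consecutive degrees $d_i$ and constant beyond
the largest one. The divisor $A_a$ is the moving part of $I_a$, and this moving
system is base point free on $X$.
\end{lemma}

\begin{proof}
Let $\Pi_s=\{w\in\Rbb_{\ge0}^{r+1}:\sum w_i=1,\ \sum w_id_i\le s\}$. For a prime
divisor $Y$ on a normal model of $\Pbb^n$, let
\[
\varphi_Y(s)=\min_{w\in\Pi_s}\sum_iw_i\ord_Y(f_i).
\]
The epigraph of $\varphi_Y$ is the convex hull of the quadrants
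$(d_i,\ord_Yf_i)+\Rbb^2_{\ge0}$, so $\varphi_Y$ has the stated properties.

Let $s\ge a$ be rational, and let $m>0$ be an integer such that $ms$ and the
vertices of $m\Pi_s$ are integral. The system $(I^m)_{ms}$ is spanned by the
products $\prod f_i^{u_i}$, $u\in m\Pi_s\cap\Zbb^{r+1}$, multiplied by arbitrary
forms of complementary degree. Hence its fixed part on any normal model is
$m\sum_Y\varphi_Y(s)Y$.

Choose one such $m$ for each $s=d_i$, with $m=1$ for $s=a$, and let $X$ resolve
the base ideals of these systems. Then each $A_{d_i}$ is a nef $\Qbb$-Cartier
divisor, and its formation commutes with pull-back to higher models. By
piecewise linearity, every $A_s$ is nef and has the latter property.

For $s>a$ rational and $m$ sufficiently divisible, the system
$\Lambda=(I^m)_{ms}$ contains a fixed form times all forms of degree $m(s-a)$.
So it defines a birational map onto a variety of degree $(mA_s)^n$. Since
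\[
\Lambda^i\subseteq(I^{im})_{ims}\subseteq H^0(X,imA_s),
\]
letting $i\to\infty$ gives $v_I(s)=A_s^n$. This extends to all $s\ge a$ by
continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
The generators of any one degree may be replaced by $n+1$ general linear
combinations of them without changing the integral closure of $I$. By
\S\ref{sec:fun}, the poles of $\zeta_I$ have order $\le n+1$. Thus $v_n$ is
defined. Its $(n-j)$-th derivative jumps by $c_{d,j}\,n!/j!$ at $d$, so
\eqref{eq:join} and the description of the poles amount to the equality
$v_I=v_n$.

Let $D>\max d_i$ be an integer, let $N>n$, and let $\widetilde I$ be the
extension of $I$ to $k[x_0,\dots,x_N]$. Then
\[
\dim(\widetilde I^{\,m})_{mD}=\sum_{i\le mD}\binom{mD-i+N-n-1}{N-n-1}\dim(I^m)_i.
\]
The left-hand side is the Hilbert function of the image of the birational map
defined by $\widetilde I_D$. This image has degree $(DH-E)^N$. Multiplying by
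$N!/m^N$ and using dominated convergence, we obtain
\begin{equation}\label{eq:mom}
\av{(D-z)^N}_I=\frac{N!}{n!\,(N-n-1)!}\int_0^D(D-s)^{N-n-1}v_I(s)\,ds.
\end{equation}
On the other hand, the beta integral gives
\[
\frac{N!}{n!\,(N-n-1)!}\int_d^D(D-s)^{N-n-1}\binom nj(s-d)^{n-j}ds
=\binom Nj(D-d)^{N-j},
\]
so \eqref{eq:mom} also holds with $v_n$ in place of $v_I$. Hence $v_I-v_n$ is
orthogonal to all polynomials on $[0,D]$. It is piecewise polynomial and
continuous on the right, and $D$ is arbitrarily large, so it vanishes.

It remains to find the order of vanishing of $v_I$ at $a$. For $s'>a$ close
to $a$ and $0\le\theta\le1$, Lemma~\ref{lem:path} gives
\[
v_I(a+\theta(s'-a))=\sum_j\binom nj(1-\theta)^j\theta^{n-j}A_a^j\cdot A_{s'}^{n-j}.
\]
The classes $s'H-A_{s'}$ and $A_{s'}-(s'-a)H$ are effective. Therefore
$A_a^j\cdot A_{s'}^{n-j}>0$ if and only if $A_a^j\cdot H^{n-j}>0$. This happens
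exactly when $j$ is at most the dimension $\dim k[I_a]-1$ of the image of the map
defined by $I_a$. Since $v_I=0$ to the left of $a$, the first derivative that
jumps at $a$ has order $n+1-\dim k[I_a]$, as needed.
\end{proof}

\section{Ideals in a fixed number of variables}\label{sec:fixed}

We now prove Theorem~\ref{thm:fixed}. Again, (iii) clearly implies (i).

\subsection{Necessity}
To prove that (i) implies (ii), we may assume $\zeta=\zeta_I$. By
\S\ref{sec:join}, the poles have order $\le n+1$ and $v_n(s)=A_s^n>0$ for $s>a$.
For $0\le\theta\le1$, the nef divisor $A_{\theta s+(1-\theta)s'}$ exceeds the nef
divisor $\theta A_s+(1-\theta)A_{s'}$ by an effective divisor, so its
self-intersection is at least as large. The concavity of $\rho$ follows from
the Khovanskii--Teissier inequalities.

The degrees of the generators divide $(a,\infty)$ into open intervals. We claim
that on each of them $\rho''$ vanishes either identically or nowhere. It then
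follows that every isolated zero of $\rho''$ is the degree of a generator, and in
particular is rational.

The claim is clear for $n=1$, so let $n\ge2$. On a bounded interval $(d,d')$ let
$B=A_{d'}$ and $y=(s-d)/(d'-s)$. On the last interval $(d,\infty)$ let $B=H$ and
$y=s-d$. Put $P(y)=(A_d+yB)^n$. Then $\rho(s)$ equals
$\frac{d'-s}{d'-d}P(y)^{1/n}$ in the first case and $P(y)^{1/n}$ in the second.
In both cases $\rho''(s)$ is a positive multiple of
\[
nPP''-(n-1)P'^2=-n^2(n-1)(P_1^2-P_0P_2),
\]
where the $P_l$ are as in Lemma~\ref{lem:lc}, with $b_j=A_d^{n-j}\cdot B^j$ and
$w_j=\binom{n-2}j$. As $y>0$, the claim follows from that lemma.

\subsection{Subdivision}
Assume (ii), and consider the function
\[
V(u,s)=u^nv_n(s/u)\qquad\text{on the cone}\qquad C=\{(u,s):u\ge0,\ s\ge au\}.
\]
The rays through the points $(1,d)$ divide $C$ into \emph{sectors}, on each of
which $V$ is a binary form of degree $n$ with rational coefficients. On the last
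sector,
\begin{equation}\label{eq:last}
v_n(s)=\av{(s-z)^n}=s^n-n\sigma_1s^{n-1}+\cdots,
\end{equation}
so that $V(0,1)=1$. The function $V^{1/n}$ is continuous and concave on $C$, and
it is positive away from the ray through $(1,a)$.

For $\xi$, $\eta$ in the same sector, write
\[
V(\xi+y\eta)=\sum_j\binom nj b_j(\xi,\eta)\,y^j\qquad(y\ge0).
\]
We call the cone spanned by $\xi$ and $\eta$ \emph{good} if the sequence
$b_j(\xi,\eta)$ is log-concave. This does not depend on the order or on the
lengths of $\xi$ and $\eta$.

\begin{lemma}\label{lem:sub}
Every sector may be subdivided into finitely many good rational cones.
\end{lemma}

\begin{proof}
If $V^{1/n}$ is linear on the sector, then the sector itself is good. Assume that
this is not the case. We first show that all sufficiently thin cones in the
sector with a given edge $\xi$ are good. Let $\eta$ be independent of $\xi$ and
such that $\xi+\epsilon\eta$ is in the sector for small $\epsilon>0$. Write
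$V(\xi+\epsilon\eta)=\sum_l\binom nlp_l\epsilon^l$. By polarization,
\[
b_j:=b_j(\xi,\xi+\epsilon\eta)=\sum_l\binom jlp_l\epsilon^l.
\]

If $p_0=0$, then the first nonzero $p_l$ is positive. We have $b_j=0$ for $j<l$,
and $b_j=p_l\epsilon^l\big(\binom jl+O(\epsilon)\big)$ for $j\ge l$. Since
$l\ge1$, the sequence $\binom jl$, $j\ge l$, is strictly log-concave. So the cone
is good for small $\epsilon$.

If $p_0>0$, replace $\eta$ by $\eta-(p_1/p_0)\xi$. This does not change the family
of thin cones, and it makes $p_1=0$. As $V^{1/n}$ is not linear, there is a least
$l\ge2$ with $p_l\ne0$, and $p_l<0$ by concavity. Then
\begin{equation}\label{eq:second}
\log b_j-2\log b_{j+1}+\log b_{j+2}
=\frac{p_l}{p_0}\binom j{l-2}\epsilon^l+O(\epsilon^{l+1}).
\end{equation}
For $j\ge l-2$ this is negative when $\epsilon$ is small. For $j<l-2$ it is
exactly $0$, because $b_0=\dots=b_{l-1}$. Again the cone is good.

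The zeros of $\rho''$ inside the sector are zeros of a nonzero polynomial. So
they are finite in number, and they are rational by (ii). Remove thin good
rational cones on both sides of the corresponding rays, and along the two edges
of the sector. What remains corresponds to finitely many compact intervals on
which $\rho>0>\rho''$. There $l=2$, and \eqref{eq:second} holds uniformly in
$\xi=(1,s)$, with $p_2/p_0$ bounded away from $0$. Hence every sufficiently fine
rational subdivision of these intervals gives good cones.
\end{proof}

\subsection{Construction of a Newton polyhedron}
By Lemma~\ref{lem:sub}, there are rational numbers $a=s_0<\dots<s_m$ such that,
with $\xi_p=(1,s_p)$ and $\xi_{m+1}=(0,1)$, each pair $\xi_p,\xi_{p+1}$ spans a
good cone. Let $b_{p,j}=b_j(\xi_p,\xi_{p+1})$. Since $b_{p,n}=V(\xi_{p+1})>0$, the
zeros of this sequence form an initial segment. Define
\[
\theta_{p,j}=b_{p,j-1}/b_{p,j}\qquad(1\le j\le n),
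\]
understood to be $0$ if the numerator vanishes. These numbers are rational, and
$0\le\theta_{p,1}\le\dots\le\theta_{p,n}$.

Let $S=\{y\in\Rbb^n_{\ge0}:\sum y_i\le1\}$, and normalize the volume so that
$\Vol(S)=1$. We use the following computation of mixed volumes (\cite{She}; see
also the proof of \cite[Theorem~21]{Huh}): for $0\le\theta_1\le\dots\le\theta_n$
and $u\ge0$,
\[
\Vol\big(\diag(\theta_1,\dots,\theta_n)S+uS\big)
=\sum_{j=0}^n\binom nj\theta_{j+1}\cdots\theta_n\,u^j.
\]
Let $S_{m+1}=S$ and $S_p=\diag(\theta_{p,1},\dots,\theta_{p,n})S_{p+1}$. For
$\xi=\alpha\xi_p+\beta\xi_{p+1}$ with $\alpha,\beta\ge0$, let
\[
K(\xi)=\alpha S_p+\beta S_{p+1}.
\]
Diagonal matrices commute, so the formula above and descending induction on $p$
show that
\begin{equation}\label{eq:vol}
\Vol K(\xi)=V(\xi)\qquad\text{for all }\xi\in C.
\end{equation}

\begin{lemma}\label{lem:glue}
$K(\xi)+K(\xi')\subseteq K(\xi+\xi')$ for all $\xi,\xi'\in C$.
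\end{lemma}

\begin{proof}
For a linear form $w$ on $\Rbb^n$, the function $\xi\mapsto\max_{K(\xi)}w$ is
linear on each cone of the subdivision. We have to show that it is concave, and
this may be checked across the rays $\xi_p$, $1\le p\le m$. Writing
$\xi_p=\alpha\xi_{p-1}+\beta\xi_{p+1}$ with $\alpha,\beta>0$, it suffices to prove
that $\alpha S_{p-1}+\beta S_{p+1}\subseteq S_p$.

We have $\theta_{p,1}>0$, since $V(\xi_p)>0$. By the ordering of the $\theta$'s,
\[
\alpha S_{p-1}+\beta S_{p+1}\subseteq
\big(\alpha\theta_{p-1,n}+\beta\theta_{p,1}^{-1}\big)S_p.
\]
The one-sided derivatives of the concave function $(V/V(\xi_p))^{1/n}$ at $\xi_p$
in the directions $\xi_{p-1}$, $\xi_{p+1}$, $\xi_p$ are $\theta_{p-1,n}$,
$\theta_{p,1}^{-1}$, $1$, respectively. The directional derivative of a concave
function is superadditive, so
$\alpha\theta_{p-1,n}+\beta\theta_{p,1}^{-1}\le1$. As $0\in S_p$, we are done.
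\end{proof}

We can now prove (iii). Write $K_s=K(1,s)$. Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:grow}
K_s+uS\subseteq K_{s+u}\qquad(s\ge a,\ u\ge0).
\end{equation}
By \eqref{eq:last}, $\theta_{m,n}=s_m-\sigma_1\le s_m$. Hence $K_s\subseteq sS$ for
$s\ge s_m$, and by \eqref{eq:grow} the same holds for all $s\ge a$. Therefore
\[
\mathcal P=\Big\{\Big(s-\sum_iy_i,\,y_1,\dots,y_n\Big):s\ge a,\ y\in K_s\Big\}
\]
is contained in $\Rbb^{n+1}_{\ge0}$. It is convex by Lemma~\ref{lem:glue}, and it
is stable under addition of $\Rbb^{n+1}_{\ge0}$ by \eqref{eq:grow}. So it is the
sum of $\Rbb^{n+1}_{\ge0}$ and the convex hull of the finitely many rational
points given by the vertices of $S_0,\dots,S_m$.

If $\lambda$ clears the denominators of these points, then $\lambda\mathcal P$ is
the Newton polyhedron of a monomial ideal $I\subseteq k[x_0,\dots,x_n]$. For $s>a$
rational and $i$ sufficiently divisible, the exponents of the monomials in
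$(I^i)_{i\lambda s}$ have convex hull $i\lambda K_s$ after setting $x_0=1$. The
self-intersection of the moving part of a monomial linear system is the
normalized volume of its polytope. By Lemma~\ref{lem:path} and \eqref{eq:vol},
\[
v_I(\lambda s)=\lambda^n\Vol(K_s)=\lambda^nv_n(s).
\]
Both sides vanish for $s<a$, so Theorem~\ref{thm:join} gives
$\zeta_I(t)=\zeta(\lambda t)$. This concludes the proof of
Theorem~\ref{thm:fixed}.
\qed

\subsection{Examples}
We first observe that the rationality condition costs at most one variable.

\begin{remark}\label{rem:one}
Assume that $v_n>0$ and that $\rho=v_n^{1/n}$ is concave on $(a,\infty)$. Then
condition (ii) of Theorem~\ref{thm:fixed} holds for $n+1$. Indeed,
$v_{n+1}(s)=(n+1)\int_a^s\rho^n$ is positive and $C^1$ on $(a,\infty)$. Away from
the breaks, the second derivative of $v_{n+1}^{1/(n+1)}$ has the sign of
$\rho'v_{n+1}-\rho^{n+1}$, and
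\[
\rho'(s)\,v_{n+1}(s)\le(n+1)\int_a^s\rho^n\rho'\le\rho(s)^{n+1}.
\]
Equality at $s$ forces $\rho$ to be affine on $[a,s]$ with $\rho(a)=0$, and then
equality holds on all of $(a,s)$. So there are no isolated zeros.
\qede\end{remark}

\begin{example}\label{ex:irr}
Let $\zeta$ be the candidate with $a=2$ and
\[
v_4(s)=\begin{cases}
c\big((s-2)^3+2(s-2)\big)&2\le s\le4,\\
(s-\frac47)^4&s\ge4,
\end{cases}
\qquad c=\tfrac1{12}\left(\tfrac{24}7\right)^4.
\]
This function is $C^1$ at $4$, and on $(2,4)$ we have
\[
3v_4'^2-4v_4v_4''=3c^2\big((s-2)^2-2\big)^2.
\]
So $\rho$ is concave, but $\rho''$ has an isolated zero at $2+\sqrt2$. No dilate
of $\zeta$ is realized in five variables, while some dilates are realized in six.
\qede\end{example}

\begin{example}\label{ex:div}
For $\zeta=(7t^2+16t^3)/((1+2t)^2(1+4t))$ we have $v_1(s)=\frac74s-3$ on $[2,4]$
and $v_1(s)=s$ for $s\ge4$. So the conditions of Theorem~\ref{thm:fixed} hold
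for $n=1$. If $\zeta(\lambda t)=\zeta_I(t)$ with $I\subseteq k[x_0,x_1]$, then
$v_I$ takes the value $\lambda/2$ at the initial degree of $I$. This value is an
integer by Lemma~\ref{lem:path}. Thus no odd $\lambda$ occurs in two variables,
although $\zeta(\lambda t)\in\Zbb[[t]]$ for all integers $\lambda$.
\qede\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
For small rational $\epsilon\ge0$, let
\[
Q_\epsilon(y)=4-\epsilon-6y+4y^2-y^3,\qquad
G_\epsilon(x)=e^{-2x}\,\frac{Q_\epsilon(\frac32e^{-x})}{Q_\epsilon(\frac32)}.
\]
Since $Q_0(y)=(1-(1-y)^4)/y$, the polynomial $Q_\epsilon$ is positive on
$[0,\frac32]$. Also $-G_0'(0)=\frac15>0$. Hence $G_\epsilon$ is the Borel transform
associated with a candidate $\zeta_\epsilon$, with simple poles at
$-\frac12,-\frac13,-\frac14,-\frac15$. With $y=\frac32e^{-x}$,
\[
(\log G_\epsilon)''(x)=-\frac{y}{Q_\epsilon(y)^2}
\Big(4(1-y)^2(6-4y+y^2)-\epsilon(6-16y+9y^2)\Big).
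\]
The polynomial $6-16y+9y^2$ is negative at $y=1$, so for small $\epsilon>0$ the
last factor is positive on $[0,\frac32]$. For $\epsilon=0$ it vanishes at $y=1$,
that is, at $x=\log\frac32>0$. By Theorem~\ref{thm:main}, some dilate of
$\zeta_\epsilon$ is a Segre zeta function if $\epsilon>0$, and none is if
$\epsilon=0$.

Fix $n$, and suppose that $\zeta_\epsilon$ satisfies the conditions of
Theorem~\ref{thm:fixed} for a sequence $\epsilon\to0$. In the limit, the function
$v_n$ of $\zeta_0$ is nonnegative and has concave $n$-th root. As it tends to
infinity, it is positive on $(2,\infty)$. By Remark~\ref{rem:one} and
Theorem~\ref{thm:fixed}, a dilate of $\zeta_0$ is then a Segre zeta function, a
contradiction. So for small $\epsilon>0$ no dilate of $\zeta_\epsilon$ is realized
in $n+1$ or fewer variables.

Finally, suppose that an ideal in more variables has at most $n+1$ generators.
Restricting it to a general $\Pbb^n$ preserves the degrees of the generators and
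the coefficients $\sigma_1,\dots,\sigma_n$ \cite[\S2.6]{tensored}. By
\S\ref{sec:fun}, it preserves the zeta function. Hence no dilate of
$\zeta_\epsilon$ is realized with $n+1$ or fewer generators either.
\end{proof}

\end{document}
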